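\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title{On the period of integer tilings: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that a finite set $A$ of diameter $D$ tiles the integers with least period $M$. {\L}aba and Zakharov showed that $M\leq\exp(c(\log D)^2/\log\log D)$ whenever $M$ and $|A|$ have the same prime factors. We give a short counting proof that uses no polynomials or roots of unity. We also show that the bound is optimal up to the value of $c$. With no assumption on the prime factors, a variant of our argument gives $M\leq \exp(D^{o(1)})$, improving an estimate of Bir\'o.

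MSC subject codes: 05B45, 52C22.
\end{abstract}

\maketitle

\section{Introduction}

Let $A\subset\ZZ$ be a finite nonempty set with diameter $D=\max(A)-\min(A)$. Given $T\subset\ZZ$, we write $A\oplus T=\ZZ$, and call this a tiling, if for each integer $x$ there is exactly one $a\in A$ with $x-a\in T$.

In a tiling, any $D$ consecutive values of the indicator function of $T$ determine all the others. Some block of $D$ values must occur twice, so that $T$ is periodic; this is the argument of Newman \cite{New}, and it bounds the least period $M$ by $2^D$. After work of Kolountzakis \cite{Kol} and Ruzsa \cite[Appendix]{Tij2}, Bir\'o \cite{Biro} lowered the bound to $\exp(D^{1/3+o(1)})$. Examples with $M$ of order $D^2$ were found in \cite{Kol}, and Steinberger \cite{St} showed that $M$ can be as large as $\exp((\log D)^2/(4\log\log D))$.

One set may have tilings with many different periods.

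\begin{definition}
If $A$ tiles $\ZZ$, its {\em minimal tiling period} $\calp(A)$ is the minimum of the least periods of all $T$ with $A\oplus T=\ZZ$.
\end{definition}

Our main purpose is to give a simpler proof of the following theorem of {\L}aba and Zakharov \cite[Theorem 1]{LZ}. Its last assertion is due to Coven and Meyerowitz \cite[Lemma 2.3]{CM}. We take $D\geq 3$ only so that $\log\log D$ is positive.

\begin{theorem}\label{upper}
Let $A\oplus T=\ZZ$ be a tiling with least period $M$, where $D\geq 3$. If $M$ and $|A|$ have the same prime factors, then
$$
\calp(A)\leq M\leq \exp(c(\log D)^2/\log\log D),
$$
where $c$ is an absolute constant. Every finite set that tiles $\ZZ$ has a tiling satisfying this condition on the prime factors.
\end{theorem}

The proof in \cite{LZ} draws on two separate tools. The estimate is obtained by encoding the tiling in polynomials, and using the irreducibility and the degrees of their cyclotomic factors. The existence statement rests on Tijdeman's dilation theorem \cite{Tij}. We show that the first tool is unnecessary. If $\min(A)=0$ and $L=|A|\lcm(A\setminus\{0\})$, then adding $L$ to a nonzero element of $A$ has the same effect as multiplying it by a number coprime to $|A|$. By the dilation theorem, this forces $L$ to be a period, and the estimate follows. The dilation theorem itself takes only a few lines of counting, which we include. The closest earlier result is the universal period of Greenfeld and Tao \cite{GT}; see the remark in Section \ref{sec-upper}.

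In the opposite direction, \cite[Theorem 2]{LZ} provides tilings as in Theorem \ref{upper} with $M\geq D^{3/2-\epsilon}$, and the authors note that they could not carry over Steinberger's construction to this setting. We show that this can be done.

\begin{theorem}\label{lower}
There is a sequence of tilings $A\oplus T=\ZZ$ with $D\to\infty$, in each of which $|A|$ and the least period $M$ have the same prime factors, such that
$$
M\geq \exp\left(\left(\tfrac14-o(1)\right)(\log D)^2/\log\log D\right).
$$
\end{theorem}

A recent preprint of Prajapati \cite{Pra} presents a proof of the Coven-Meyerowitz conjecture, which implies that $\calp(A)\leq 2D$ for $D\geq1$ (see \cite[Section 4]{LZ}). That result concerns the shortest tiling by $A$. It does not supersede the bound on $M$ in Theorem \ref{upper}, which by Theorem \ref{lower} is sharp apart from the constant.

Finally, a small change in the proof of Theorem \ref{upper} improves Bir\'o's bound, which to our knowledge was the best available for arbitrary tilings.

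\begin{theorem}\label{general}
Let $\epsilon>0$. If $D$ is sufficiently large depending on $\epsilon$, then every tiling $A\oplus T=\ZZ$ has least period at most $\exp(D^\epsilon)$.
\end{theorem}

The proof of Theorem \ref{upper} is contained entirely in Section \ref{sec-upper}. Theorems \ref{lower} and \ref{general} are proved in Sections \ref{sec-lower} and \ref{sec-general}.

\section{Proof of Theorem \ref{upper}}\label{sec-upper}

Let $A\oplus T=\ZZ$ be any tiling, with least period $M$, and translate $A$ so that $\min(A)=0$. The sets $a+T$ with $a\in A$ partition $\ZZ$. Hence $|A|$ divides $M$, and each translate of $T$ consists of $M/|A|$ residue classes mod $M$. We write $rA=\{ra:\ a\in A\}$.

\begin{lemma}[Tijdeman \cite{Tij}]\label{dilation}
If $r$ is a positive integer coprime to $|A|$, then $rA\oplus T=\ZZ$.
\end{lemma}

\begin{proof}
Dilating by one prime factor at a time, we may assume that $r$ is prime. Given $x\in\ZZ$, consider the tuples $(a_1,\dots,a_r)\in A^r$ with
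$$
x-a_1-\dots-a_r\in T.
$$
There are $|A|^{r-1}$ of them, since each choice of $a_1,\dots,a_{r-1}$ has exactly one completion. Cyclic shifts divide the nonconstant ones into classes of size $r$. As $r\nmid |A|^{r-1}$, one of the tuples is constant, so that $x\in rA+T$. Thus the $|A|$ sets $ra+T$ cover $\ZZ$. Each consists of $M/|A|$ classes mod $M$, so they are disjoint.
\end{proof}

\begin{lemma}\label{period}
The number $L=|A|\lcm(A\setminus\{0\})$ is a period of $T$.
\end{lemma}

\begin{proof}
Let $t\in T$, and write $t-L=a+t'$ with $a\in A$ and $t'\in T$. If $a\neq 0$, then $r=1+L/a$ is a positive integer congruent to $1$ mod $|A|$, and
$$
r\cdot 0+t=ra+t'
$$
contradicts Lemma \ref{dilation}. Hence $a=0$, and $T-L\subset T$. These two sets consist of the same number of classes mod $M$, so they are equal.
\end{proof}

Let $d$ be the number of distinct primes dividing $|A|$. As in \cite{LZ}, we have $d^{d/2}\leq d!\leq |A|\leq D+1$, and therefore
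\begin{equation}\label{few-primes}
d=O(\log D/\log\log D).
\end{equation}
By Lemma \ref{period}, $M/|A|$ divides $\lcm(A\setminus\{0\})$. Each prime power dividing $M/|A|$ thus divides a nonzero element of $A$, and so is at most $D$. If $M$ has the same $d$ prime factors as $|A|$, we get
$$
\calp(A)\leq M\leq |A|D^d\leq (D+1)^{d+1}.
$$
By (\ref{few-primes}), this is the required estimate.

For the existence statement we follow \cite{CM}. Start with any tiling, let $m$ be the largest divisor of $M$ coprime to $|A|$, and put $T'=\{x\in\ZZ:\ mx\in T\}$. For each $x\in\ZZ$, Lemma \ref{dilation} gives exactly one $a\in A$ with $mx-ma\in T$, so that $A\oplus T'=\ZZ$. The least period of $T'$ is a multiple of $|A|$ and a divisor of $M/m$, hence it has the same prime factors as $|A|$. This proves Theorem \ref{upper}.

\bigskip
\noindent
{\bf Remark:} The proof of Lemma \ref{dilation} is that of \cite[Lemma 3.1]{CM}, with the Frobenius congruence replaced by the cyclic shift count familiar from McKay's proof of Cauchy's theorem \cite{McKay}.

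Dilations were used to bound periods by Greenfeld and Tao \cite[Theorem 1.7 and Corollary 3.5]{GT}, in a much more general setting. They average over dilations and pass to a limit, decomposing the indicator function of $T$ into periodic functions, and deduce a universal period that is polynomial in $D$ for fixed $|A|$. Their decomposition implies Lemma \ref{period} with the factor $|A|$ replaced by the product of the primes up to $2|A|$. That would also suffice for Theorem \ref{upper}, although we have not seen this consequence recorded. We avoid the averaging and the decomposition by choosing a single dilation, which depends on the element $a$ covering $t-L$. Related ways of excluding differences from $T-T$ appear in Sands's divisor exclusion theorem \cite{Sands}, in the splitting method of {\L}aba and Londner \cite{LL}, and in \cite{HWWZ}, where all possible periods are found when $|A|$ is a prime power.

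\section{Proof of Theorem \ref{lower}}\label{sec-lower}

We shift columns in a tiling by boxes, as in \cite{Sz,Kol,St,LZ}. Steinberger lengthens the period by means of large new primes $q_1,\dots,q_d$. Our observation is that powers of the primes already dividing $|A|$ serve equally well.

Let $d\geq 2$, let $p_1<\dots<p_d$ be the first $d$ primes, and set $P=p_1\cdots p_d$ and $k=p_d>d$. Let $q_i$ be the least power of $p_{i+1}$ exceeding $P$, with indices taken mod $d$. The $q_i$ are pairwise coprime, $p_i\nmid q_i$, and $P<q_i\leq kP$. Define
$$
u_i=\frac{kPq_i}{p_i},\qquad A=\{j_1u_1+\dots+j_du_d:\ 0\leq j_i<p_i\}.
$$
The integer $u_i/k$ is divisible by each of $p_1,\dots,p_d$ except $p_i$. By the Chinese Remainder Theorem, the sums defining $A$ represent each multiple of $k$ mod $kP$ exactly once. Thus $|A|=P$ and $A\oplus T_0=\ZZ$, where $T_0=\{1,\dots,k\}+kP\ZZ$.

The columns
$$
C_i=i+p_iu_i\ZZ=i+kPq_i\ZZ,\qquad 1\leq i\leq d,
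$$
are disjoint subsets of $T_0$. Since $\{0,u_i,\dots,(p_i-1)u_i\}+C_i=i+u_i\ZZ$, the set $A+C_i$ is invariant under translation by $u_i$. Replacing each $C_i$ in $T_0$ by $C_i+u_i$ therefore produces a tiling $A\oplus T=\ZZ$. Its least period $M$ divides $kPq_1\cdots q_d$.

Since $k\mid u_i$ and $kP\nmid u_i$, the numbers $1,\dots,k$ and $1+u_1,\dots,d+u_d$ are all distinct mod $kP$. It follows that
\begin{equation}\label{column}
T\cap(i+u_i+kP\ZZ)=C_i+u_i,\qquad 1\leq i\leq d,
\end{equation}
and that the classes mod $kP$ contained entirely in $T$ are exactly those of $d+1,\dots,k$. This nonempty proper block of consecutive classes is preserved by no nonzero shift mod $kP$, so that $kP\mid M$. Translation by $M$ then preserves each of the sets (\ref{column}), which gives $kPq_i\mid M$ for every $i$. We conclude that
$$
M=kPq_1\cdots q_d>P^d.
$$
In particular, $M$ and $|A|$ have the same prime factors.

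The diameter $D=\sum_i(p_i-1)u_i$ satisfies $P^2<u_d\leq D\leq k^3P^2$. By the prime number theorem, $\log P\sim k\sim d\log d$ as $d\to\infty$. Hence $\log D\sim 2d\log d$ and $\log\log D\sim\log d$, so that
$$
\log M>d\log P\sim d^2\log d\sim\frac{(\log D)^2}{4\log\log D}.
$$
This proves Theorem \ref{lower}.

\section{The period of an arbitrary tiling}\label{sec-general}

We return to the setting of Section \ref{sec-upper}, with no assumption on the prime factors of $M$. The point is that only a few elements of $A$ are needed in Lemma \ref{period}. For a positive integer $a$, let $a^*$ be the largest divisor of $a$ all of whose prime factors divide $|A|$. Choose $A_0\subset A\setminus\{0\}$ to contain exactly one element for each value taken by $a^*$ on $A\setminus\{0\}$.

\begin{lemma}\label{short-period}
The number $L_0=|A|\lcm(A_0)$ is a period of $T$.
\end{lemma}

\begin{proof}
The integer $m=\prod_{b\in A_0}(b/b^*)$ is coprime to $|A|$. Given $t\in T$, we may therefore use Lemma \ref{dilation} to write $t-L_0=ma+t'$ with $a\in A$ and $t'\in T$. Suppose that $a\neq0$, and take $b\in A_0$ with $b^*=a^*$. Then
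$$
r=\frac{ma+L_0}{b}=\frac{m}{b/b^*}\cdot\frac{a}{a^*}+\frac{L_0}{b}
$$
is the sum of a positive integer coprime to $|A|$ and a positive multiple of $|A|$. So $r$ is coprime to $|A|$, and $r\cdot0+t=rb+t'$ contradicts Lemma \ref{dilation}. Hence $T-L_0\subset T$, and equality follows as before.
\end{proof}

To prove Theorem \ref{general}, let $\delta=\epsilon/3$. The numbers $b^*$ with $b\in A_0$ are distinct, are at most $D$, and are composed of the $d$ primes dividing $|A|$. Rankin's trick gives
$$
|A_0|\leq\sum_{b\in A_0}\left(\frac{D}{b^*}\right)^{\delta}
\leq D^\delta\prod_{p\,\mid\,|A|}(1-p^{-\delta})^{-1}
\leq D^\delta(1-2^{-\delta})^{-d}.
$$
By (\ref{few-primes}), the right side is at most $D^{2\delta}$ when $D$ is large. Lemma \ref{short-period} now yields
$$
M\leq |A|D^{|A_0|}\leq (D+1)\exp(D^{2\delta}\log D)\leq\exp(D^\epsilon)
$$
for all $D$ sufficiently large depending on $\epsilon$, as required.

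\end{document}
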